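\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{corollary}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathfrak B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Large deviations for unimodal maps]{Large deviations for unimodal maps\\ without negative Schwarzian derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the level-2 Large Deviation Principle for $C^1$ unimodal maps whose critical point is non-flat, or else smooth and concave. We prove that it can fail only at measures charging a repelling periodic orbit which meets a periodic homterval and which the critical orbit approaches exponentially fast. In particular it holds for all $C^\infty$ $S$-unimodal maps, flat or not. We also construct a polynomial unimodal map with a non-degenerate critical point for which it does fail.
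\end{abstract}
\maketitle

\section{Introduction}

The Large Deviation Principle (LDP) measures, on exponential scale, the set of initial points whose orbits show a prescribed statistical behavior for a long but finite time. For uniformly hyperbolic attractors it is classical \cite{Kif,OP,You}. In dimension one it needs no hyperbolicity. Chung, Rivera-Letelier and Takahasi \cite{CRT} proved it for all topologically exact interval maps with H\"older continuous derivative and non-flat critical points. Chung and Takahasi \cite{CT} treated exact $S$-unimodal maps with a non-recurrent flat critical point of polynomial or logarithmic order. Takahasi and Tsujii \cite{TT} removed transitivity: they proved the LDP for every $S$-unimodal map with a non-flat critical point, and found a bimodal map for which it fails.

It is natural to expect the LDP for every smooth non-flat unimodal map, whatever the sign of its Schwarzian derivative. We show that this is false, isolate the only possible obstruction, and prove the LDP in its absence. The result needs only one derivative, and it also covers flat critical points.

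Let $X=[0,1]$. A $C^1$ map $f\colon X\to X$ is {\it unimodal} if $f(0)=f(1)=0$ and $f'$ vanishes at exactly one point $c\in(0,1)$. It is {\it $S$-unimodal} if moreover $f'(0)>1$ and $f$ is $C^3$ with negative Schwarzian derivative off $c$. We call $c$ {\it regular} if one of the following holds:
\begin{itemize}
\item[(N)] $\log|f'(x)|/\log|x-c|$ has a finite positive limit as $x\to c$;
\item[(F)] $f$ is $C^\infty$ and concave in a neighborhood of $c$.
\end{itemize}
Condition (N) is weaker than the non-flatness of \cite{CRT,TT}. Condition (F) holds for every $C^\infty$ $S$-unimodal map, because $|f'|^{-1/2}$ is then convex on each side of $c$ and tends to $\infty$ at $c$.

Write $|\cdot|$ for Lebesgue measure, $\M$ for the space of Borel probability measures on $X$ with the weak* topology, and $\delta_x^n=\frac1n\sum_{j<n}\delta_{f^j(x)}$. For $\mu\in\M$ put
\[
\Lambda^-(\mu)=\inf_{\mathcal G\ni\mu}\liminf_{n\to\infty}\frac1n\log|\{x\colon\delta_x^n\in\mathcal G\}|,
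\]
where $\mathcal G$ runs over open sets, and define $\Lambda^+(\mu)$ in the same way with $\limsup$. The {\it level-2 LDP} holds with a lower semicontinuous rate function $I$ if
\begin{align*}
\liminf_{n\to\infty}\frac1n\log|\{x\colon\delta_x^n\in\mathcal G\}|&\ge-\inf_{\mathcal G}I\quad\text{for open }\mathcal G\subset\M,\\
\limsup_{n\to\infty}\frac1n\log|\{x\colon\delta_x^n\in\mathcal C\}|&\le-\inf_{\mathcal C}I\quad\text{for closed }\mathcal C\subset\M.
\end{align*}
As $\M$ is compact, this is equivalent to $\Lambda^-=\Lambda^+=-I$ \cite[\S4.1]{DZ}.

On the set $\M(f)$ of invariant measures let $F=h-\chi^+$, where $h$ is the entropy and
\[
\chi^+(\nu)=\int\max\Big\{0,\lim_{n\to\infty}\frac1n\log|(f^n)'(x)|\Big\}\,d\nu(x).
\]
Call a measure {\it admissible} if it is the limit of a sequence $\delta_{x_k}^{n_k}$ with $n_k\to\infty$. The admissible measures form a compact set $\A(f)\subset\M(f)$ which contains all ergodic measures. With $\sup\emptyset=-\infty$, define
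\[
I(\mu)=-\inf_{\mathcal G\ni\mu}\ \sup_{\mathcal G\cap\A(f)}F.
\]

A {\it periodic homterval} is a non-degenerate compact interval which some iterate of $f$ maps monotonically into itself. We call a hyperbolic repelling periodic orbit $O$ {\it exposed} if it meets a periodic homterval and
\[
\liminf_{n\to\infty}\frac1n\log\dist(f^n(c),O)<0\qquad(\log0=-\infty).
\]
Let $\delta_O$ be the invariant measure on $O$. Let $E(\mu)$ be the supremum of $\chi^+(\delta_O)\mu(O)$ over all exposed orbits, with $E=0$ if there are none.

\begin{theorema}[level-2 LDP]
Let $f$ be a $C^1$ unimodal map with a regular critical point. For every $\mu\in\M$,
\[
-I(\mu)\le\Lambda^-(\mu)\le\Lambda^+(\mu)\le-I(\mu)+E(\mu).
\]
In particular, if $f$ has no exposed orbit, then the level-2 LDP holds with rate function $I$.
\end{theorema}

\begin{corollary}
A unimodal map with a regular critical point satisfies the level-2 LDP in each of the following cases:
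\begin{itemize}
\item[(a)] it is $S$-unimodal;
\item[(b)] all its periodic orbits are hyperbolic repelling;
\item[(c)] it is infinitely renormalizable, or $c$ is attracted to a periodic orbit which is not hyperbolic repelling.
\end{itemize}
\end{corollary}

Item (a) contains the LDP of \cite{TT}. It also shows that a flat $S$-unimodal counterexample, which is considered plausible in \cite{TT}, cannot be $C^\infty$. Theorem~A allows wandering intervals, intervals of periodic points and infinitely many periodic attractors. The function $I$ is finite exactly on $\A(f)$, and it is convex if and only if $\A(f)=\M(f)$. In that case it is the rate function of \cite{CRT,TT}. Convexity fails as soon as there are two hyperbolic attracting periodic orbits. An analogous restriction to admissible measures occurs for reducible Markov chains \cite{Dau}.

The term $E(\mu)$ cannot be removed, even for polynomials.

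\begin{theoremb}[failure of the LDP]
There is a polynomial unimodal map with $f''(c)\ne0$ for which the level-2 LDP does not hold. In fact, the Birkhoff averages of some continuous function satisfy no LDP.
\end{theoremb}

We do not claim that every exposed orbit destroys the LDP. An exact criterion among the maps which have one is left open.

The paper has four more sections. In \S2 we decompose orbits into boundedly many pieces. In \S3 and \S4 we prove the lower and upper bounds of Theorem~A, and in \S5 we prove Theorem~B.

Instead of following the renormalization cycles one at a time, we treat all the dynamics away from the critical point with a single finite Markov partition. Near the critical point we close up orbits in a tent map factor, in the spirit of Blokh's specification theorem \cite{Blo}. Turning the closed-up orbits into horseshoes is the strategy of \cite{CRT}, and Lemma~\ref{one}(a) is a version of their ratio estimate. In case (F) it rests on Taylor approximation, as in Yomdin's theory \cite{Yom}. The division into clusters in \S4 and the alternation of two rates in \S5 follow \cite{TT}.

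The abnormal rate in \S5 has a different origin from the one in \cite{TT}. Orbits pass near the critical point twice, and then linger just inside the boundary of a basin of attraction. They never come back from there, so this behavior cannot be repeated on longer time scales.

\section{Preliminaries}

\subsection{Notation}
Put $L=\max\{2,\sup|f'|\}$, and metrize $\M$ by
\[
d(\mu,\nu)=\sup\Big\{\int\phi\,d\mu-\int\phi\,d\nu\colon\phi\text{ is $1$-Lipschitz}\Big\}.
\]
A {\it segment} $(x,t)$, $t\ge1$, is the orbit from $x$ to $f^t(x)$. Its empirical measure is $\delta_x^t$. Its {\it itinerary} records which of $[0,c]$ and $(c,1]$ contains $f^j(x)$, for each $j<t$.

The function $F$ is bounded and affine on $\M(f)$, and $F\le0$ by Ruelle's inequality \cite{Rue}. Both $h$ and $\chi^+$ are the averages of their values on ergodic components.

\subsection{Estimates near the critical point}
\begin{lemma}\label{one}
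Let $c$ be regular and $0<\eps<1/2$. There are $C_\eps>1$ and $\delta_\eps>0$ such that the following hold for every interval $W\subset X$ with $C=C_\eps$, and also with $C=L^{2\eps}$ if $|W|\le\delta_\eps$:
\begin{itemize}
\item[(a)] $\sup_W|f'|\le C(|f(W)|/|W|)^{1-\eps}$;
\item[(b)] if $c\notin\Int W$ and $x\in\Int W$, then
\[\dist(f(x),\partial f(W))\le C|f'(x)|^{1-\eps}\dist(x,\partial W).\]
\end{itemize}
\end{lemma}
\begin{proof}
Put $\rho=|f(W)|/|W|$, $u=|f'(x)|$ and $m=\dist(x,\partial W)\le|x-c|$. To find $C_\eps$ we may assume that $W$ in (a), and $x$ in (b), are close to $c$, since otherwise $\rho$ and $u$ are bounded away from $0$. The left side of (b) is the length of the shorter of the images of the two sides of $W\setminus\{x\}$.

Assume (N). For any $\gamma>0$ we have $|y-c|^{\beta+\gamma}\le|f'(y)|\le|y-c|^{\beta-\gamma}$ near $c$, where $\beta$ is the limit in (N). If $D=\sup_W|y-c|$, then $W$ contains an interval of length $|W|/4$ at distance at least $D/2$ from $c$. So $\rho\ge\frac14(D/2)^{\beta+\gamma}$, while $\sup_W|f'|\le D^{\beta-\gamma}$. The shorter side of $W\setminus\{x\}$ has an image of length at most $m(2|x-c|)^{\beta-\gamma}$. For small $\gamma$ we get (a) and (b).

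Assume (F), and fix $r\ge1+1/\eps$. By Taylor's formula and the equivalence of norms on polynomials of degree less than $r$, each $\phi\in\{f',\,f-\text{const}\}$ satisfies
\begin{equation}\label{taylor}
\sup_{3V}|\phi|+|V|\sup_V|\phi'|\le C_r\big(\sup_V|\phi|+|V|^r\big)
\end{equation}
for intervals $V$ near $c$, where $3V$ is the concentric triple of $V$. For $y\in W$, take $\phi=f-f(y)$ and an interval $y\in V\subset W$ of length $\min\{|W|,\rho^\eps\}$. This gives $|f'(y)|\le C_r(\rho^{1-\eps}+\rho)$, which is (a).

For (b), concavity gives $|f'|\le u$ between $x$ and $c$. So the side facing $c$ proves (b) if it is the shorter side, or if $m\ge u^\eps$. Otherwise apply \eqref{taylor} to $f'$ and the interval $V$ of length $m$ which is adjacent to $x$ and faces $c$. Then $|f'|\le2C_ru$ on the shorter side, and (b) follows.

Finally, if $\rho$ (respectively $u$) is below a threshold depending on $\eps$, the inequality for $\eps/2$ gives the one for $\eps$ with $C=1$. If it is above the threshold and $W$ is short, then $\sup_W|f'|\le2^\eps\inf_W|f'|$, and $C=L^{2\eps}$ works.
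\end{proof}

Suppose at most $b$ of the intervals $f^j(W)$, $0\le j<t$, are longer than $\delta_\eps$. Multiplying the inequalities (a), we get
\begin{equation}\label{K}
\sup_W|(f^t)'|\le C_\eps^bL^{2\eps t}\big(|f^t(W)|/|W|\big)^{1-\eps}.
\end{equation}
If moreover $f^t|_W$ is a diffeomorphism and $x\in\Int W$, then (b) gives
\begin{equation}\label{D}
\dist(f^t(x),\partial f^t(W))\le C_\eps^bL^{2\eps t}|(f^t)'(x)|^{1-\eps}\dist(x,\partial W).
\end{equation}

\subsection{Renormalization}
A compact interval $J$ with $c\in\Int J$ is {\it restrictive of period} $p\ge1$ if $f^p(J)\subset J$, $f^p(\partial J)\subset\partial J$, and $J,\dots,f^{p-1}(J)$ have disjoint interiors. We then put $g=f^p|_J$. The map $f$ is {\it infinitely renormalizable} if $p$ can be arbitrarily large.

We use two standard facts. First, if $s=e^{h_{\rm top}(g)}>1$, there is a continuous monotone surjection $\pi\colon J\to[0,1]$ with $\pi(c)=1/2$ and $\pi\circ g=T\circ\pi$, where $T(y)=s\min\{y,1-y\}$ (Milnor and Thurston, see \cite[\S II.8]{dMvS}). Second, if $s>\sqrt2$, then $T$ is topologically exact on $K=[T^2(1/2),T(1/2)]$ \cite[\S III.4]{dMvS}.

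\begin{lemma}\label{tri}
At least one of the following holds:
\begin{itemize}
\item[(I)] an iterate of $f$ maps a neighborhood of $c$ into a periodic homterval;
\item[(II)] $f$ is infinitely renormalizable;
\item[(III)] for some restrictive interval, $s>\sqrt2$ and $1/2$ is not periodic for $T$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose (II) fails, and take $J$ of largest period. Orient $J$ so that $g$ has a maximum at $c$, and put $e_i=g^i(c)$. If $e_1\le c$, then (I) holds with the homterval $[\min J,c]$. If $e_1>c$ and $e_2\ge c$, it holds with $[c,e_1]$.

Let $e_2<c<e_1$. Take the fixed point $z>c$ of $g$ and its other preimage $z'$. If $e_2\ge z'$, then $[z',z]$ is restrictive of period $2p$, which is excluded. So $e_2<z'$. Hence $g^2$ has a horseshoe in $[z',z]$, and $s\ge\sqrt2$.

If $s=\sqrt2$, then $T^3(1/2)$ is the fixed point $\pi(z)$. Its fiber contains $[e_3,z]$, where $e_3<z$, and is a periodic homterval. Since $g^3$ has a local minimum at $c$, (I) holds.

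If $s>\sqrt2$ and $1/2$ is periodic, then $\pi^{-1}(1/2)$ is either a restrictive interval of larger period, which is excluded, or the point $c$. In the latter case $c$ is periodic, and (I) holds with a one-sided neighborhood of $c$.
\end{proof}

\subsection{Monotone dynamics}
Let $H$ be a compact interval on which $G=f^q$ is increasing. We do not require $G(H)\subset H$. A segment $(w,t)$ is {\it monotone in $H$} if $G^j(w)\in H$ whenever $0\le qj<t$.

\begin{lemma}\label{mono}
Let $(w_k,t_k)$ be monotone in $H$, with $t_k\to\infty$ and $\delta_{w_k}^{t_k}\to\nu$. Then $F(\nu)=-\chi^+(\nu)$, and the following hold.
\begin{itemize}
\item[(a)] If $\chi^+(\nu)>0$, then $\nu$ charges exactly one hyperbolic repelling periodic orbit $O$. It contains a fixed point of $G$ in $H$, we have $\chi^+(\nu)=\chi^+(\delta_O)\nu(O)$, and
\[\dist(w_k,O\cap H)\le\exp(F(\nu)t_k+o(t_k)).\]
\item[(b)] If a compact interval $D\subset H$ contains all $w_k$ in its interior, then for every $r>0$,
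\[\liminf_{t\to\infty}\frac1t\log|\{x\in D\colon d(\delta_x^t,\nu)<r\}|\ge F(\nu).\]
\end{itemize}
\end{lemma}
\begin{proof}
We may pass to subsequences. The $G$-orbit of $w_k$ is monotone while it is in $H$, say non-decreasing. Let the first and last points of this part of the orbit converge to $w$ and $w'$.

If $w=w'$, this point is fixed by $G$, and we put $\theta=1$. If $w<w'$, then $G(x)>x$ on $(w,w')$, because orbits cannot cross a fixed point. The segments then spend a bounded time in each compact subinterval of $(w,w')$, and also near an endpoint which is not fixed. Let $\theta$ be the limiting proportion of time spent near $w$. In both cases
\[\nu=\theta\delta_{O(w)}+(1-\theta)\delta_{O(w')},\]
where $O(\cdot)$ denotes the $f$-orbit, and a term with positive weight comes from a fixed point of $G$. If $\theta<1$, then $0\le G'(w')\le1$. So $h(\nu)=0$ and $\chi^+(\nu)=\theta\chi$, where $\chi=\chi^+(\delta_{O(w)})$. The $G$-orbit of $w_k$ stays in any given neighborhood of $w$ for the first $(\theta t_k+o(t_k))/q$ steps, which gives (a).

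For (b), note that $w\in D$, and let $\gamma>0$. If $\theta=1$, use the points of $D$ within distance $e^{-(\chi+\gamma)t}$ of $w$. If $w$ is not fixed, use the points of $D$ near $w$, which converge to $w'$. In the remaining case $w$ and $w'$ are both fixed and $w<w_k$. Fix a non-degenerate compact interval in $(w,w_k)\subset D$ for one large $k$, and use its preimage in $(w,w_k)$ under $G^{\lfloor\theta t/q\rfloor}$. This has length at least $e^{-(\theta\chi+\gamma)t}$ for large $t$.
\end{proof}

\subsection{Blocks and loops}
Fix $\eps,\delta,\eta>0$ until the end of \S2. A {\it block} is a family $\B$ of segments, together with a non-degenerate compact interval $Q$ (its {\it base}), an integer $N$, and compact intervals $W=W(x,t)\ni x$ for $(x,t)\in\B$, which satisfy the following.
\begin{itemize}
\item[(B1)] $W\subset f^i(Q)$, $Q\subset f^{t+i'}(W)$ and $f^t(x)\in f^{i''}(Q)$ for some $i,i',i''\le N$.
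\item[(B2)] For all but at most $\eta t+N$ values of $j<t$, we have $|f^j(W)|\le\delta$ and $c\notin f^j(W)$.
\item[(B3)] Let $\nu$ be a limit of empirical measures of members of $\B$ whose lengths tend to $\infty$, and let $\lambda$ be ergodic with $\supp\lambda\subset\supp\nu$. For each neighborhood $\mathcal G$ of $\lambda$ there are arbitrarily large $t$ for which $\B$ has at least $e^{(h(\lambda)-\eta)t}$ members $(x,t)$ with distinct itineraries and $\delta_x^t\in\mathcal G$.
\end{itemize}

A {\it loop} at $Q$ of period $m$ is a finite family of disjoint compact intervals $B\subset Q$ with $f^m(B)\supset Q$. Suppose $M$ members of $\B$ have the same length $t$ and disjoint intervals $W$. At least $M/(N+1)^2$ of them share $i$ and $i'$. For each of these choose a compact interval $B\subset Q$ with $f^i(B)=W$. We obtain a loop of period $m=t+i+i'$, and for $z\in B$,
\begin{equation}\label{loop}
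d(\delta_z^m,\delta_x^t)\le\delta+\eta+O(1/t),\qquad|(f^m)'(z)|\le L^{2N}\sup_W|(f^t)'|.
\end{equation}

We verify (B3) with Katok's counting argument \cite{Kat}.

\begin{lemma}\label{count}
Let $\lambda$ be ergodic and non-atomic, let $\lambda(\Gamma)>0$, and let $\mathcal G$ be a neighborhood of $\lambda$. For infinitely many $t$ there are at least $e^{(h(\lambda)-\eta)t}$ segments $(y,t)$ which avoid $c$, have distinct itineraries, and satisfy $y\in\Gamma\cap f^{-t}(\Gamma)\cap\supp\lambda$ and $\delta_y^t\in\mathcal G$.
\end{lemma}
\begin{proof}
Points with a common infinite itinerary form an interval. If it had positive measure, an iterate of $f$ would map it monotonically into itself, and $\lambda$ would be periodic. Only countably many of these intervals are non-degenerate, so $\{[0,c],(c,1]\}$ is a generator. By the mean ergodic theorem, $\lambda(\Gamma\cap f^{-t}(\Gamma))\ge\lambda(\Gamma)^2/2$ for infinitely many $t$. Now apply the theorems of Birkhoff and of Shannon, McMillan and Breiman.
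\end{proof}

In the situation of (B3), every $y\in\supp\nu$ is a limit of points which members of $\B$ visit arbitrarily long before their ends. So each segment $(y,t)$ is approximated by pieces of members of $\B$. It only remains to check that suitable pieces are members themselves. For periodic $\lambda$ one piece suffices.

\subsection{Markov blocks}
Let $R_0$ be a forward invariant finite union of non-degenerate compact intervals, with $c\in\Int R_0$.

\begin{lemma}\label{markov}
Let $\delta_1,\eta_1>0$. There are a set $R$, which is the union of $R_0$ and the forward orbits of finitely many periodic homtervals, and a finite set $Z\supset\partial X\cup\partial R$ with $f(Z)\subset Z\cup R$, such that the following holds. Each segment of length $t$ visits the components of $X\setminus(Z\cup R)$ that are longer than $\delta_1$ at most $\eta_1t+O(1)$ times, uniformly.
\end{lemma}
\begin{proof}
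Let $U$ be a component of the complement of the closure of the set of preperiodic points. Suppose $U$ is not {\it wandering}, that is, $f^i(U)\cap f^{i+m}(U)\ne\emptyset$ for some $m\ge1$. Then $\bigcup_{j\ge0}f^{i+jm}(U)$ is an $f^m$-invariant interval without fixed points of $f^m$. All its points converge monotonically to one endpoint. A small one-sided neighborhood of this endpoint is a periodic homterval which every point of $U$ eventually enters. We obtain $R$ by adding the orbit of such a homterval for each non-wandering $U$ with $|U|\ge\delta_1/3$.

Let $Y$ be the set of points which are preperiodic or eventually enter $R$. The components of $X\setminus\overline Y$ of length at least $\delta_1/3$ are wandering, and there are finitely many. Each of their endpoints either belongs to $Y$, or is non-periodic and accumulated by $Y$. So for any $\gamma>0$ there is a finite subset of $Y$ which cuts $X$ into intervals of two types:
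\begin{itemize}
\item intervals of length at most $\delta_1$;
\item one of these wandering components, with margins of length at most $\gamma$ added at non-periodic endpoints.
\end{itemize}
An orbit visits a wandering interval at most once. If $\gamma$ is small, successive visits to the same margin are as far apart as we wish. Let $Z$ consist of this finite set, $\partial X$, $\partial R$, and their forward orbits up to the entry into $R$.
\end{proof}

Take the components $P$ of $X\setminus(Z\cup R)$ as the vertices of a graph, with an arrow $P\to P'$ if $f(P)\cap P'\ne\emptyset$. Since $f$ is monotone on $P$ and $f(\partial P)\subset Z\cup R$, an arrow implies $f(P)\supset P'$.

Each strongly connected component containing a cycle defines a {\it Markov block}. Its members are the segments which stay in the vertices of this component. Its base is the closure of any one of these vertices. The interval $W(x,t)$ is the closure of the set of points which visit the same vertices as $x$ up to time $t$, so $f^t$ maps it onto the closure of a vertex. Property (B1) is clear. So is (B3), by Lemma~\ref{count} with $\Gamma=X$, because pieces of members are members. We have (B2) if $\delta_1\le\delta$ and $\eta_1\le\eta$.

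The function $\log|f'|$ is bounded and uniformly continuous off $\Int R_0$. We take $\delta_1$ and $\eta_1$ so small that the distortion of $f^t$ on $W$ is at most a constant times $e^{\eps t}$. Then there is $C$ such that for every Borel set $A$,
\begin{equation}\label{kernel}
|W\cap f^{-t}(A)|\le Ce^{\eps t}|W||A|.
\end{equation}

\subsection{The critical block}\label{crit}
Assume (III), and let $Q$ be the closure of $\pi^{-1}(\Int K)$. Call $y\in[0,1]$ {\it thick} if $|\pi^{-1}(y)|\ge\delta L^{-p}$. Let $\Theta$ be the union of the periodic orbits of $T$ in $K$ which contain a thick point. If $s=2$ and $\pi^{-1}(0)$ is non-degenerate, add $0$ to $\Theta$. The set $\Theta$ is finite and invariant, and the fibers over it are periodic homtervals.

Let $\Theta'$ consist of $1/2$ and the thick points outside $\Theta$. No point of $\Theta'\cap K$ is periodic. Let $q$ be $2p$ times a common period of the points of $\Theta$. Choose $\rho>0$ so small that:
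\begin{itemize}
\item[(R1)] distinct points of $\Theta\cup\partial K\cup\{1/2\}$ are more than $3\rho$ apart, and $f^q$ is increasing on $H_z=\pi^{-1}([z-\rho,z+\rho])$ for each $z\in\Theta$;
\item[(R2)] an interval of length at most $2\rho$ without thick points has a $\pi$-preimage of length at most $\delta L^{-p}$;
\item[(R3)] among $t$ consecutive points of a $T$-orbit in $K$, at most $\eta t+\#\Theta'$ are within distance $\rho$ of $\Theta'$.
\end{itemize}
By (R1), a $T$-orbit which stays within distance $\rho$ of $\Theta$ follows one orbit in $\Theta$. If it stays forever, it lies in $\Theta$, because $T$ is expanding. For the same reason, all fixed points of $f^q$ in $H_z$ lie in $\pi^{-1}(z)$.

For $x\in\pi^{-1}(\Int K)$ put $y_j=T^j(\pi(x))$. The {\it critical block} consists of the segments $(x,pt)$ with $y_0,\dots,y_t\notin\Theta\cup\{0\}$ which are of one of two kinds:
\[
\text{first kind: }\dist(y_t,\Theta)\ge\rho;\qquad\text{second kind: }\dist(y_j,\Theta)<\rho\text{ for all }j\le t.
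\]
Let $U_j$ be the component of $(y_j-\rho,y_j+\rho)\setminus\Theta$ containing $y_j$. Let $\Omega$ be the component of $\Int K\cap\bigcap_{j\le t}T^{-j}(U_j)$ containing $y_0$. We define $W(x,pt)$ to be the closure of $\pi^{-1}(\Omega)$.

\begin{lemma}
The critical block is a block with base $Q$.
\end{lemma}
\begin{proof}
Property (B2) follows from (R2) and (R3).

For (B1), clearly $W\subset Q$. Among any three consecutive $y_j$ one lies in $\Int K$, so $g^t(x)\in Q\cup g(Q)\cup g^2(Q)$. We claim that $|T^j(\overline\Omega)|\ge\rho$ for some $j\le t$. This is clear if $\Omega=\Int K$. Otherwise $\Omega$ has an endpoint $w\notin\partial K$, and $T^j(w)\in\partial U_j$ for some $j\le t$. If $|T^j(w)-y_j|=\rho$, the claim holds. If not, then $T^j(w)\in\Theta$, hence $T^t(w)\in\Theta$, and this proves the claim for the first kind. For the second kind, $T^t$ is monotone on $\Omega$, and we take for $w$ the endpoint away from the point of $\Theta$ near $y_0$. By (R1), $w\notin\partial K$ and $T^j(w)\notin\Theta$ for $j\le t$. This proves the claim.

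By exactness, $T^{t+N_0}(\overline\Omega)=K$ for an integer $N_0$ depending only on $\rho$. So the compact interval $g^{t+N_0}(W)$ meets every fiber over $K$, and it contains $Q$.

For (B3), first let $\lambda$ be non-atomic. Every fiber is $\lambda$-null, since a fiber of positive measure would be a periodic point or a periodic homterval. Hence the open set
\[\Gamma=\{x\in\pi^{-1}(\Int K)\colon\dist(\pi(x),\Theta)>\rho\}\]
has positive measure. A piece of a member which begins and ends in $\Gamma$ is a member of the first kind, so Lemma~\ref{count} applies.

Now let $\lambda$ be periodic. Members contain arbitrarily long pieces which follow its orbit arbitrarily closely. After trimming a bounded number of steps, such a piece is a member. It is of the second kind if the corresponding periodic orbit of $T$ lies in $\Theta$. Otherwise that orbit has a point at distance more than $\rho$ from $\Theta$, and we obtain a member of the first kind.
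\end{proof}

\subsection{Decomposition of orbits}\label{decomp}
We fix one alternative of Lemma~\ref{tri} which holds, and define $R_0$ accordingly.
\begin{itemize}
\item[(I)] $R_0$ is the union of the forward orbits of $V$ and $H_0$, where $V$ is a compact interval with $c\in\Int V$ which an iterate maps into the periodic homterval $H_0$.
\item[(II)] $R_0=\bigcup_{j<p}f^j(J)$, where $J$ is restrictive of period $p\ge1/(\delta\eta)$. At most $\eta p$ of these intervals are longer than $\delta$. We call $R_0$ the {\it deep cycle}.
\item[(III)] $R_0=\bigcup_{j<p}f^j(\pi^{-1}(K))$.
\end{itemize}
We now have finitely many blocks. We also have finitely many intervals $H$, each with an iterate $f^q$ that is increasing on it: $H_0$, the homtervals of Lemma~\ref{markov}, and the $H_z$. Every fixed point of $f^q$ in $H$ lies in a periodic homterval.

\begin{prop}\label{dec}
There is $N$ such that, for all $x$ outside a countable set and all $n$, the segment $(x,n)$ consists of members of distinct blocks $\B_1,\dots,\B_r$ $(r\ge0)$, possibly followed by a terminal segment, with gaps of at most $N$ steps before, between and after them. If $Q_i$ is the base of $\B_i$ and $Q_0=X$, the following hold.
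\begin{itemize}
\item[(a)] $Q_i\subset f^m(Q_{i-1})$ for some $m\le N$. The terminal segment starts in the interior of $f^m(Q_r)$ for some $m\le N$.
\item[(b)] Only $\B_r$ can be the critical block. Gaps which precede a member of a block avoid a fixed neighborhood of $c$.
\item[(c)] The terminal segment lies in the deep cycle, or it is monotone in one of the intervals $H$ and starts in $\Int H$.
\item[(d)] If $\B_r$ is the critical block, its member is of the first kind. A terminal segment then starts exactly $p$ steps after its end, and $H=H_z$ for some $z\in\Theta$.
\end{itemize}
\end{prop}
\begin{proof}
We discard the countably many points whose orbits meet $Z$, or an endpoint of one of the finitely many intervals $J$, $H$ and $f^m(Q)$, where $Q$ is a base and $m\le N$.

Before it enters $R$, the orbit follows a path in the graph. It passes through each strongly connected component during a single interval of time. This gives the members of Markov blocks, and boundedly many further steps. If the orbit enters the deep cycle or the orbit of one of the chosen homtervals, it reaches a terminal segment in bounded time. This includes entry into $R_0$ in case (I).

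Suppose it enters $R_0$ in case (III). In bounded time it reaches a point $x'\in\pi^{-1}(\Int K\cup\Theta)$. Meanwhile it only passes through $\pi^{-1}(\partial K)$ and the intervals $f^j(J)$, $0<j<p$, which do not contain $c$. Let $t$ be the last index, within the remaining time, with $\dist(T^t(\pi(x')),\Theta)\ge\rho$. If $t\ge1$, then $(x',pt)$ is a member of the first kind. If $t=0$, we count these $p$ steps as part of a gap. From $g^{t+1}(x')$ on, or from $x'$ on if there is no such index, the orbit is monotone in some $H_z$. This proves (b), (c) and (d).

For two Markov blocks, (a) comes from a path in the graph. For the terminal segment it comes from (B1). It remains to pass from a Markov block to the critical block. Let $P$ be the last vertex of the Markov block visited. Then $x'\in f^j(P)\cap\pi^{-1}(\Int K)$ with $j$ bounded. The interval $f^j(P)$ also contains a vertex, hence a point outside $\pi^{-1}(K)$. So it contains a subinterval of $\pi^{-1}(K)$ with non-degenerate $\pi$-image, and by exactness one of its iterates covers $Q_r$. There are only finitely many pairs $(P,j)$.
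\end{proof}

Suppose the $x_k$ lie outside the countable set, $n_k\to\infty$ and $\delta_{x_k}^{n_k}\to\mu$. After passing to a subsequence, the blocks, the gap lengths, the integers $m$ in (a) and the interval $H$ do not depend on $k$. We may also assume that the lengths $t_{k,i}$ of the pieces satisfy $t_{k,i}/n_k\to\tau_i$, and that their empirical measures converge to $\nu_i$. Here $i\in\{1,\dots,r,*\}$, where $*$ labels the terminal segment, and $\tau_*=0$ if there is none. Then
\begin{equation}\label{split}
\mu=\sum_{i=1}^r\tau_i\nu_i+\tau_*\nu_*.
\end{equation}
Terms with weight zero are omitted. All other $\nu_i$ are invariant.

\section{Large deviations lower bound}

\subsection{Key lower bound}
The following needs no assumption on the critical point.

\begin{prop}\label{low}
For every unimodal map $f$ and every $\mu\in\A(f)$, we have $\Lambda^-(\mu)\ge F(\mu)$.
\end{prop}

Since $\Lambda^-$ is upper semicontinuous, this gives $\Lambda^-\ge-I$, the lower bound in Theorem~A.

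\subsection{Approximation of a measure by a loop}
For $0<\kappa<1$ and ergodic $\lambda$, put $\chi_\kappa(\lambda)=\max\{0,\int\log(|f'|+\kappa)\,d\lambda\}$. This decreases to $\chi^+(\lambda)$ as $\kappa\to0$.

\begin{lemma}\label{katok}
Suppose $|f'(x)-f'(y)|\le\kappa$ whenever $|x-y|\le\delta$. Let $\B$ and $\lambda$ be as in {\rm(B3)}. There is a loop at the base of $\B$, of some period $m$, such that $d(\delta_z^m,\lambda)\le\delta+2\eta$ on its intervals $B$, and
\[
\sum_B\Big(\sup_B|(f^m)'|\Big)^{-1}\ge\exp\Big(m\big(h(\lambda)-\chi_\kappa(\lambda)-\eta\log(20L/\kappa)\big)\Big).
\]
\end{lemma}
\begin{proof}
Take the members $(x,t)$ given by (B3) for a small neighborhood of $\lambda$ and large $t$. Put $b=\eta t+N$. By (B2), each $W(x,t)$ carries at most $2^b$ itineraries, so it contains at most $2^b$ of the starting points. List these points in increasing order and keep every $\lceil2^{b+1}\rceil$-th one. The remaining intervals $W$ are disjoint. Again by (B2),
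\[
\sup_W|(f^t)'|\le(L/\kappa)^b\prod_{j<t}\big(|f'(f^j(x))|+\kappa\big)\le(L/\kappa)^be^{(\chi_\kappa(\lambda)+\eta)t}.
\]
Now use \eqref{loop} and $2e^2<20$.
\end{proof}

\subsection{Proof of Proposition~\ref{low}}
Let $\eps>0$. Choose $\kappa$ so that $\chi_\kappa-\chi^+$ has average less than $\eps$ over the ergodic components of $\mu$. Then choose $\delta,\eta\le\eps$ so that Lemma~\ref{katok} applies and $\eta\log(20L/\kappa)\le\eps$. Write $\mu=\lim\delta_{x_k}^{n_k}$. By continuity we may move the $x_k$ off the countable set of Proposition~\ref{dec}. This gives \eqref{split}.

For each $i\le r$ with $\tau_i>0$, take a finite convex combination $\sum_j\beta_{ij}\lambda_{ij}$ of ergodic components of $\nu_i$ supported in $\supp\nu_i$. We choose it within distance $\eps$ of $\nu_i$, and so that the average of $h-\chi_\kappa$ drops by less than $\eps$. Then
\[
\sum_{i,j}\tau_i\beta_{ij}\big(h(\lambda_{ij})-\chi_\kappa(\lambda_{ij})\big)\ge\sum_{i\le r}\tau_iF(\nu_i)-2\eps.
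\]
Let $m_{ij}$ be the period of the loop at $Q_i$ which Lemma~\ref{katok} gives for $\lambda_{ij}$.

Let $n$ be large. We claim that there is a set $A_n\subset Q_r$ with
\[|A_n|\ge\exp(\tau_*F(\nu_*)n-\eps n),\]
whose points have empirical measures of length $\lfloor\tau_*n\rfloor$ within distance $5\eps$ of $\nu_*$. If $\tau_*=0$ we simply take $A_n=Q_r$. Otherwise, since $f$ is Lipschitz, it suffices to find such a set in the interval $f^m(Q_r)$ of Proposition~\ref{dec}(a).

In the monotone case, apply Lemma~\ref{mono}(b) with $D=f^m(Q_r)\cap H$. In the deep cycle, the empirical measure of any $p$ consecutive points is within $\delta+\eta$ of $\delta_c^p$. So the set $f^m(Q_r)\cap R_0$, which has positive measure, will do, because $F(\nu_*)\le0$.

Now consider the points which go through the loops in order of increasing $i$, make $\lfloor\tau_i\beta_{ij}n/m_{ij}\rfloor$ turns in the loop of $\lambda_{ij}$, pass from base to base by Proposition~\ref{dec}(a), and arrive in $A_n$. Their empirical measures of length $n$ are within $6\eps$ of $\mu$. If $f^m(B)\supset A$, then
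\[|B\cap f^{-m}(A)|\ge|A|\big/\sup_B|(f^m)'|.\]
Applying this at each stage, we find that these points have measure at least a constant times
\[
\exp\Big(n\Big(\sum_{i\le r}\tau_iF(\nu_i)-3\eps\Big)\Big)|A_n|\ge e^{(F(\mu)-4\eps)n}.
\]
Since $\eps$ is arbitrary, the proposition follows.\qed

\section{Large deviations upper bound}

\subsection{Key upper bound}
In this section $c$ is regular, and $O(\eps)$ is bounded by $\eps$ times a constant depending only on $L$.

\begin{prop}\label{up}
Let $\Lambda^+(\mu)>-\infty$ and $0<\eps<1/2$. There is $\nu\in\A(f)$ with $d(\nu,\mu)=O(\eps)$ and
\[\Lambda^+(\mu)\le F(\nu)+E(\mu)+O(\eps).\]
\end{prop}

Letting $\eps\to0$ gives the upper bound in Theorem~A.

\subsection{Clusters}
Take $\delta\le\min\{\eps,\delta_\eps\}$, and $\eta\le\eps$ with $C_\eps^\eta\le L^\eps$. Apply the construction of \S\ref{decomp}. Below, $C$ denotes constants which may depend on this construction, but not on the length of any segment. By \eqref{K} and (B2), every member of a block satisfies
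\begin{equation}\label{sup}
\sup_W|(f^t)'|\le CL^{3\eps t}/|W|.
\end{equation}

Choose $n_k\to\infty$ and $r_k\to0$ such that the sets $\{x\colon d(\delta_x^{n_k},\mu)<r_k\}$ have measure at least $\exp(\Lambda^+(\mu)n_k-o(n_k))$. Partition $\M$ into $e^{o(n_k)}$ Borel cells whose diameters tend to $0$. Classify the points of these sets by the blocks, the cutting times, the interval $H$, and the cells containing the empirical measures of the pieces. There are $e^{o(n_k)}$ classes. So one of them, $E_k$, satisfies
\[|E_k|\ge\exp(\Lambda^+(\mu)n_k-o(n_k)).\]

After passing to a subsequence we have \eqref{split}, with convergence uniform on $E_k$. For $i\le r$, let $W_{k,i}$ be the union of the intervals $W$ of the $i$-th pieces of all points of $E_k$. By (B1), $|W_{k,i}|\ge C^{-1}L^{-t_{k,i}}$. So we may assume that
\[\frac1{n_k}\log|W_{k,i}|\to\alpha_i\le0,\]
and $\alpha_i=0$ when $\tau_i=0$.

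\subsection{Lebesgue measure of a cluster}
\begin{lemma}\label{mass}
$\Lambda^+(\mu)\le\sum_{i\le r}\alpha_i+\tau_*F(\nu_*)+E(\mu)+O(\eps)$.
\end{lemma}
\begin{proof}
If $\B_r$ is the critical block, let $E_k'$ be the image of $E_k$ at the start of its member. Otherwise let $E_k'$ be the image at the end of the last Markov piece, with $E_k'=E_k$ if $r=0$. Distinct intervals $W$ of a Markov block with the same $t$ have disjoint interiors. Also, $|f'|$ is bounded below on the gaps that precede $E_k'$. So \eqref{kernel} gives
\begin{equation}\label{prod}
|E_k|\le Ce^{\eps n_k}|E_k'|\prod_{\B_i\text{ Markov}}|W_{k,i}|.
\end{equation}
We always have $|E_k'|\le1$, and $|E_k'|\le|W_{k,r}|$ if $\B_r$ is critical. Thus the lemma holds whenever $\tau_*F(\nu_*)+E(\mu)\ge-O(\eps)$.

\smallskip\noindent{\bf Case 1:} {\it $\tau_*=0$, or the terminal segment is in the deep cycle, or it is monotone and $\chi^+(\nu_*)=0$, or the orbit $O$ of Lemma~\ref{mono}(a) is exposed.}

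In the deep cycle, \eqref{K} with $W=J$ and $t=p$ gives $\sup_J|(f^p)'|\le L^{3\eps p}$. So $F(\nu_*)\ge-O(\eps)$. If $O$ is exposed, then $-\tau_*F(\nu_*)=\tau_*\chi^+(\delta_O)\nu_*(O)\le E(\mu)$. The other two situations are trivial.

\smallskip
In the remaining cases $\tau_*>0$, the terminal segment is monotone, $\chi^+(\nu_*)>0$, and $O$ is not exposed. As $O$ meets a periodic homterval, this means that
\begin{equation}\label{slow}
\min_{1\le j\le n}\dist(f^j(c),O)\ge e^{-o(n)}.
\end{equation}
In particular the critical orbit misses $O$. Lemma~\ref{mono}(a) applies to every choice of points of the sets $E_k$, so it holds uniformly. After dividing $E_k$ into finitely many parts and passing to a subsequence, we may assume that all terminal segments start within distance
\[u_k=\exp(\tau_*F(\nu_*)n_k+o(n_k))\]
of a single point $v\in O\cap H$.

\smallskip\noindent{\bf Case 2:} {\it there is no critical block among the $\B_i$.}

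The set $E_k'$ is mapped to within distance $u_k$ of $v$ by a fixed iterate of $f$, for which $v$ is not a critical value. So $|E_k'|=O(u_k)$, and \eqref{prod} proves the lemma.

\smallskip\noindent{\bf Case 3:} {\it $\B_r$ is the critical block.}

Write $t_{k,r}=pt$. For $x\in E_k'$ we have $|g^{t+1}(x)-v|\le u_k$. We first check that $v\in\Int J$. Otherwise $v$ is the fixed endpoint of $J$, and $\pi(v)=0\in\Theta$. The points $g^t(x)$ then approach $g^{-1}(v)=\partial J$, while their $\pi$-images stay at distance at least $\rho$ from $0$. So they approach the other endpoint. Since $t\ge1$, that endpoint belongs to $g(J)$ and equals $g(c)$. Then $g^2(c)=v$, a contradiction.

By \eqref{slow} there is an open interval $V_k\subset J$, centered at $v$ and of radius $e^{-o(n_k)}$, which contains no $f^j(c)$ with $1\le j\le n_k$ and satisfies $|\pi(V_k)|<\rho$. For $x\in E_k'$ let $Y$ be the component of $g^{-(t+1)}(V_k)$ containing $x$. It is mapped diffeomorphically onto $V_k$.

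Since $T$ is expanding, each $T^j(\pi(Y))$ with $j\le t$ is shorter than $\rho$. None of them meets $\Theta$. Indeed, $T^t(\pi(Y))$ would then meet $\Theta$, whereas $\dist(y_t,\Theta)\ge\rho$. So $T^j(\pi(Y))\subset U_j$ for $j\le t$, in the notation of \S\ref{crit}. This has two consequences.
\begin{itemize}
\item At most $\eta pt+C$ of the intervals $f^j(Y)$, $j<p(t+1)$, are longer than $\delta$.
\item $Y\cap\pi^{-1}(\Int K)\subset W(x,pt)$. As $\pi(Y)$ cannot contain both endpoints of $K$, one side of $Y\setminus\{x\}$ lies in $W(x,pt)$. Hence $\dist(x,\partial Y)\le|Y\cap W_{k,r}|$.
\end{itemize}
Since $u_k$ is exponentially small, $\dist(g^{t+1}(x),\partial V_k)\ge e^{-o(n_k)}$. Now \eqref{D} gives, for large $k$,
\[|(g^{t+1})'(x)|\ge e^{-O(\eps)n_k}\big/|Y\cap W_{k,r}|\qquad(x\in E_k'\cap Y).\]
Therefore $|E_k'\cap Y|\le2u_ke^{O(\eps)n_k}|Y\cap W_{k,r}|$. Summing over the disjoint intervals $Y$ gives $|E_k'|\le2u_ke^{O(\eps)n_k}|W_{k,r}|$, and \eqref{prod} proves the lemma.
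\end{proof}

\subsection{Proof of Proposition~\ref{up}}
Let $i\le r$ and $\tau_i>0$. Fix one large $k$, and put $t=t_{k,i}$. The intervals forming $W_{k,i}$ have lengths between $C^{-1}L^{-t}$ and $1$. By Vitali's covering lemma and the pigeonhole principle, there are a number $\ell$ and $M$ disjoint ones with lengths in $[\ell,2\ell]$ such that $M\ell\ge|W_{k,i}|/(Ct)$.

By \eqref{loop} and \eqref{sup}, they give a loop at $Q_i$ of period $m_i=t+O(1)$. It has $M_i\ge M/C$ intervals, and on them $|(f^{m_i})'|\le D_i:=CL^{3\eps t}/\ell$, where $D_i\ge1$. If $k$ was large enough, then
\[
\frac1{m_i}\log\frac{M_i}{D_i}\ge\frac{\alpha_i}{\tau_i}-O(\eps),\qquad d(\delta_z^{m_i},\nu_i)=O(\eps)\ \text{ on the loop}.
\]

We keep these loops fixed, and let $k\to\infty$ again. For each loop fix a sequence of its intervals which is generic for the uniform Bernoulli measure. By Proposition~\ref{dec}(a) there are points $z_k$ which, for successive $i$, follow the first $\lfloor\tau_in_k/m_i\rfloor$ terms of these sequences, with bounded transitions in between. If $\tau_*>0$, we can also make them land exactly on the start of the terminal segment of a point of $E_k$.

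Along a subsequence, the empirical measures for $f^{m_i}$ of the parts in the $i$-th loop converge to an $f^{m_i}$-invariant measure on the maximal invariant set of the loop. The intervals of the loop are compact and disjoint, so this measure projects to the Bernoulli measure. The average $\nu_i'$ of its first $m_i$ images therefore satisfies
\[
h(\nu_i')\ge\frac{\log M_i}{m_i},\qquad\chi^+(\nu_i')\le\frac{\log D_i}{m_i},\qquad d(\nu_i',\nu_i)=O(\eps).
\]
The measures $\delta_{z_k}^{n_k}$ converge to $\nu=\sum_{i\le r}\tau_i\nu_i'+\tau_*\nu_*$. So $\nu$ is admissible, $d(\nu,\mu)=O(\eps)$, and
\[F(\nu)\ge\sum_{i\le r}\alpha_i+\tau_*F(\nu_*)-O(\eps).\]
Lemma~\ref{mass} finishes the proof of Proposition~\ref{up}, and of Theorem~A.\qed

\begin{proof}[Proof of the Corollary]
An exposed orbit lies in the $\omega$-limit set $\omega(c)$. In case (c) this set contains no hyperbolic repelling periodic point. For infinitely renormalizable maps, this is because periodic points in the cycle of a restrictive interval of period $p$ have period at least $p/2$.

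A periodic homterval contains a periodic point which is not hyperbolic repelling. This settles (b). For an $S$-unimodal map the orbit of such a point attracts $c$, by Singer's theorem \cite[\S II.6]{dMvS}. So either there is no periodic homterval, or we are in case (c).
\end{proof}

\begin{remark}
Concavity in (F) was used only for Lemma~\ref{one}(b), hence only in Case~3. So Theorem~A holds for {\it every} $C^\infty$ unimodal map, provided all hyperbolic repelling orbits which meet a periodic homterval are counted as exposed. In cases (I) and (II) there is no critical block, and no such change is needed. Thus the LDP holds for every $C^\infty$ unimodal map which is infinitely renormalizable or has only hyperbolic repelling periodic orbits.
\end{remark}

\section{Unimodal maps for which the level-2 LDP does not hold}

\subsection{A one-parameter family of polynomials}
Take a $C^\infty$ unimodal map $f$ with $c=1/2$, $f''(c)<0$ and $f(c)=0.9$. We require that its graph over $[c,1]$ meets the line $y=1.2-x$ exactly above $p=0.55$, $z=0.6$ and $p'=0.65$, and transversally. On $[c,1]$, the map brings the points of $(p,p')\setminus\{z\}$ closer to $z$, and moves those outside $[p,p']$ farther away. With $G=f^2$, we therefore have the following.
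\begin{itemize}
\item[(P1)] $f^2(c)<c<p<z<p'<f(c)$ and $f''(c)<0$.
\item[(P2)] $z$ is a hyperbolic attracting fixed point whose basin contains $(p,p')$, and $O=\{p,p'\}$ is a hyperbolic repelling orbit of period $2$.
\item[(P3)] $G(x)<x$ for $x\in[c,p)$.
\end{itemize}
Choose the left branch so that $f^3(c)=p$. Let $b$ be a small smooth function supported in $(0,c)$ with $b(f^2(c))>0$. In the family $f+ab$, $|a|\le1$, the number $f^3(c)-p$ is negative at $a=-1$ and positive at $a=1$.

All these properties persist under $C^2$-small perturbations, with $c,p,z,p'$ replaced by their continuations. Approximating $f$ and $b$ by polynomials which vanish at $0$ and $1$, we get a family $(f_a)$ of polynomial unimodal maps with the same properties. We drop $a$ from the notation, and write $G'(p)=\lambda=e^{2\chi}$.

Call $a$ a {\it landing parameter} if, for some $k$,
\begin{itemize}
\item $f^k(c)=p$, and $f^k$ has a local minimum at $c$;
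\item $a$ is a limit of parameters for which $f^k(c)<p$.
\end{itemize}
Then $c$ is not periodic, so it is a non-degenerate critical point of $f^k$. By the intermediate value theorem there is a landing parameter $a_0\in(-1,1)$ with $k=3$. Let $\chi_0$ be the value of $\chi$ at $a_0$, and put $\theta=0.45\chi_0$.

Fix a compact interval $U_0$ around $c$ such that $f_{a_0}^3(U_0\setminus\{c\})\subset(p,z)$. We can choose a compact interval $\Delta_0$ around $a_0$, a neighborhood $V$ of $O$, an open interval $V_z\ni z$ disjoint from $V$, and a continuous $\phi\colon X\to[0,1]$ supported in $V$, such that for all $a\in\Delta_0$:
\begin{itemize}
\item $c\in\Int U_0$ and $|\chi-\chi_0|<\chi_0/100$;
\item $V\subset(c,1)$, $|G'|>e^{2\theta}$ on $V$, and $\phi=1$ on a fixed neighborhood of $O$;
\item $f(V_z)\subset V_z$, and $V_z$ lies in the basin of $z$.
\end{itemize}
Put $S_n\phi=\sum_{j<n}\phi\circ f^j$. A landing parameter in $\Int\Delta_0$ is {\it good} if every $x\in U_0\setminus\{c\}$ satisfies
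\begin{equation}\label{good}
x\text{ lies in the basin of }z,\quad\text{or}\quad|(f^t)'(x)|>e^{\theta t}\text{ for some }t\ge1.
\end{equation}
Condition \eqref{good} is open in $(x,a)$. The parameter $a_0$ is good.

\subsection{Normal and abnormal rates}
\begin{lemma}\label{normal}
There is $\eta>0$ such that for every good parameter,
\[\limsup_{n\to\infty}\frac1n\log|\{S_n\phi\ge(1-\eta)n\}|\le-0.44\chi_0.\]
\end{lemma}
\begin{proof}
Let $\kappa\in(0,1)$ be a lower bound for $|f'|$ off $U_0$, valid for all $a\in\Delta_0$. Fix a good parameter. Take an open interval $U\subset U_0$ around $c$ such that $f^k(x)\in[p,z)$ and $f^k(x)-p\ge C^{-1}|x-c|^2$ on $U$. By compactness there is $N\ge2$ such that each $x\in U_0\setminus U$ satisfies $f^N(x)\in V_z$, or $|(f^t)'(x)|>e^{\theta t}$ for some $1\le t\le N$.

Let $S_n\phi(x)\ge(1-\eta)n$, and put $n'=\lfloor(1-\eta)n\rfloor-N$ and $x_j=f^j(x)$. The orbit does not enter $V_z$ before time $n'+N$. Start at $j=0$ and advance as follows, as long as $j<n'$.
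\begin{itemize}
\item If $x_j\in U$, stop.
\item If $x_j\in U_0\setminus U$, advance by a time $t\le N$ with $|(f^t)'(x_j)|>e^{\theta t}$.
\item Otherwise advance by $2$ if $x_j\in V$, and by $1$ if $x_j\notin V$.
\end{itemize}
Let $\tau\le n$ be the final time. The last alternative occurs at most $\eta n$ times, so
\[|(f^\tau)'(x)|\ge e^{\theta\tau}(\kappa e^{-\theta})^{\eta n}.\]

A point at distance $u$ to the right of $p$ enters $V_z$ within $\chi^{-1}\log(1/u)+C$ steps. So if $\tau<n'$, then
\[|x_\tau-c|\le Ce^{-\chi(n'-\tau)/2}\le Ce^{-\theta(n'-\tau)}.\]
Hence the points with a given $\tau$ and a given itinerary of length $\tau$ have measure at most $Ce^{-\theta n'}(\kappa e^{-\theta})^{-\eta n}$. The same bound holds if $\tau\ge n'$.

Since $V\subset(c,1)$, there are at most $\sum_{j\le\eta n}\binom nj$ itineraries for each $\tau$. So the upper limit is at most $-\theta$ plus a quantity which tends to $0$ with $\eta$, uniformly in the parameter.
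\end{proof}

\begin{lemma}\label{abnormal}
Let $a$ be good. For all large $m$ there is a good parameter $a_m$, with $a_m\to a$, at which
\[|\{S_{4m}\phi\ge4m-C\}|\ge\lambda^{-3m/4}=e^{-\frac38\chi\cdot4m}.\]
Here $C$ does not depend on $m$.
\end{lemma}
\begin{proof}
Let $k$ be as in the definition of a landing parameter, and put $\psi=f^k-p$. Below, $\asymp$ and $O(\cdot)$ involve constants independent of $m$ and of the parameter near $a$. Take a small compact interval $U\subset U_0\cap(f^2(c),p)$ around $c$. For parameters near $a$ we have $\psi>0$ on $\partial U$, and on $U$,
\[\psi(x)<z-p,\qquad\psi(x)-\psi(c)\asymp|x-c|^2,\qquad|\psi'(x)|\asymp|x-c|.\]
If $\psi(c)<0$, let $w$ be the zero of $\psi$ in $U$ to the right of $c$. Otherwise put $w=c$. Then $w$ depends continuously on the parameter.

The map $G\colon(c,p]\to(f^2(c),p]$ is an increasing diffeomorphism. Let $\Phi_m$ be the $m$-th iterate of its inverse. By (P2), (P3) and bounded distortion, $\Phi_m'\asymp\lambda^{-m}$ on $[\min U,p]$. Hence $p-\Phi_m(w)\asymp\lambda^{-m}$.

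\smallskip\noindent{\bf Step 1: Choice of the parameter.}
Consider $D_m=f^k(c)-\Phi_m(w)$ as a function of the parameter. It is positive wherever $\psi(c)\ge0$, in particular at $a$. At any fixed parameter with $\psi(c)<0$ it is negative for large $m$, and such parameters accumulate at $a$. So $D_m$ has a zero $a_m$ which is a limit of parameters with $D_m<0$, and we can arrange $a_m\to a$. At $a_m$,
\[-\psi(c)\asymp\lambda^{-m},\qquad f^{k+2m}(c)=w,\qquad w-c\asymp\lambda^{-m/2},\qquad f^{2k+2m}(c)=p.\]
The map $f^{k+2m}$ has a local minimum at $c$, and $\psi$ increases at $w$. So $f^{2k+2m}$ has a local minimum at $c$. At nearby parameters with $D_m<0$ we have $c<f^{k+2m}(c)<w$, hence $f^{2k+2m}(c)<p$. Thus $a_m$ is a landing parameter.

\smallskip\noindent{\bf Step 2: The parameter $a_m$ is good.}
By compactness, \eqref{good} persists on $U_0\setminus\Int U$ for large $m$. Let $x\in U\setminus\{c\}$. If $\psi(x)>0$, then $x$ lies in the basin of $z$. Otherwise $f^k(x)\in[\Phi_m(w),p]$, and so
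\begin{equation}\label{second}
|(f^{k+2m})'(x)|\asymp\lambda^m|x-c|,\qquad f^{k+2m}(x)-w\asymp\lambda^m|x-c|^2.
\end{equation}
If $|x-c|\ge\lambda^{-0.52m}$, the derivative is at least a constant times $e^{0.48\chi\cdot2m}$. For large $m$ this exceeds $e^{\theta(k+2m)}$. If $|x-c|<\lambda^{-0.52m}$, then $f^{k+2m}(x)$ lies in $U$ and to the right of $w$, where $\psi>0$. So $x$ lies in the basin of $z$.

\smallskip\noindent{\bf Step 3: The abnormal rate.}
Let $|x-c|\le\lambda^{-3m/4}$. For large $m$ we have $\psi(x)<0$ and $\psi(x)=O(\lambda^{-m})$. By \eqref{second}, $y=f^{k+2m}(x)$ satisfies $y-c=O(\lambda^{-m/2})$. Hence $\psi(y)=O(\lambda^{-m})$ as well. So the orbit of $x$ stays near $O$ twice, each time for $2m-O(1)$ steps, and it spends only $O(1)$ steps before and between these stays. Thus $S_{4m}\phi(x)\ge4m-C$.
\end{proof}

\subsection{Proof of Theorem~B}
We construct nested compact intervals $\Delta_i\subset\Delta_0$, each with a good parameter in its interior. Given $\Delta_{i-1}$, Lemma~\ref{abnormal} provides a good parameter in its interior and an integer $n_i>i$ such that
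\[|\{S_{n_i}\phi>(1-\eta/2)n_i\}|>e^{-0.38\chi_0n_i}.\]
For this parameter, Lemma~\ref{normal} provides $n_i'>i$ such that
\[|\{S_{n_i'}\phi\ge(1-\eta)n_i'\}|<e^{-0.43\chi_0n_i'}.\]
The first measure is lower semicontinuous in the parameter, and the second is upper semicontinuous. So both inequalities hold on a compact interval $\Delta_i\subset\Delta_{i-1}$ around this parameter.

For $a\in\bigcap_i\Delta_i$ we obtain
\begin{align*}
\limsup_{n\to\infty}\frac1n\log|\{S_n\phi/n\ge1-\eta/2\}|&\ge-0.38\chi_0,\\
\liminf_{n\to\infty}\frac1n\log|\{S_n\phi/n>1-\eta\}|&\le-0.43\chi_0.
\end{align*}
The closed set $[1-\eta/2,\infty)$ is contained in the open set $(1-\eta,\infty)$. So any LDP for $S_n\phi/n$ would make the first quantity at most the second, a contradiction. Since $\mu\mapsto\int\phi\,d\mu$ is continuous, the level-2 LDP fails for $f_a$ as well.\qed

\end{document}
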